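\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\def\ep{\varepsilon}
\def\cC{{\mathcal C}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\real{{\mathbb R}}
\def\one{{\mathbf 1}}
\begin{document}
\title[Sharp $L^p$ Multilinear Embedding Estimates]
{Sharp $L^p$ Multilinear Embedding Estimates\\ for the Fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Beckner's sharp diagonal trace inequalities for products of fractional
Laplacians are extended from $L^2$ to $L^p$. The optimal constant is found
for Pitt's inequality for every $1<p<\infty$, and for the
Hardy-Littlewood-Sobolev inequality, together with all extremals, on its
entire conformally invariant range. The main tool is a rearrangement
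inequality for the $r$-th power of a potential in $m$ variables, which holds
exactly when $r$ is an integer or $r\ge m$.
\end{abstract}
\maketitle

A function of $m$ particles with enough fractional smoothness in each variable
has a trace on the diagonal, where all the particles coincide. Bounds for this
trace control contact interactions in many-body problems, and their optimal
forms reflect the dilation and conformal symmetry of Euclidean space.
Beckner \cite{B-MRL} found two such optimal bounds, a Pitt inequality and a
Hardy-Littlewood-Sobolev inequality, when smoothness is measured in $L^2$.
In that case the dual functional is a square. It can be multiplied out, and
integration over the $m$ particle variables leaves a classical one-particle
problem. When smoothness is measured in $L^p$ the dual functional is a
$p'$-th power, and this reduction is lost. Unless $p'$ is an integer, the
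standard symmetrization theorems do not apply either, since a function on
$\real^{mn}$ need not be a product. This paper develops the sharp $L^p$ theory.
Pitt's inequality is obtained with its exact range and optimal constant for all
$p$. The Hardy-Littlewood-Sobolev inequality is shown to have extremals for all
$p<q$, and the constant and the extremals are determined for every exponent at
which the fractional integral is conformally invariant. The symmetrization
needed for this comes from a correlation inequality for a system of $m+2$ spins.

Throughout, $m,n\ge1$ and $1<p,q<\infty$, and the dual exponents are written
$$r=p'\ ,\qquad s=q'\ .$$
Spheres carry unnormalized surface measure (counting measure on $S^0$).
Let $\Delta_k$ be the Laplacian in the variable $x_k\in\real^n$, let
$0<\alpha_k<2n$, and put $\alpha=\sum\alpha_k$ and $\lambda_k=n-\alpha_k/2$.
For $f\in\cS(\real^{mn})$ set
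$$H=\prod_{k=1}^m(-\Delta_k/4\pi^2)^{\alpha_k/4}f\ ,\qquad
\Lambda_p(f;\alpha_1,\ldots,\alpha_m)=\int_{\real^{mn}}|H|^p\,dy\ ,$$
so that $\Lambda_2$ is the functional of \cite{B-MRL}. Then
\begin{equation}\label{pot}
f(x_1,\ldots,x_m)=\kappa\int_{\real^{mn}}\prod_{k=1}^m|x_k-y_k|^{-\lambda_k}H(y)\,dy\ ,
\quad \kappa=\prod_{k=1}^m
\frac{\pi^{n/2-\lambda_k}\,\Gamma\big(\frac{\lambda_k}2\big)}
{\Gamma\big(\frac{n-\lambda_k}2\big)}\ .
\end{equation}
Extremals are sought among the potentials \eqref{pot} of non-zero
functions $H\in L^p(\real^{mn})$.

\begin{thm}[Pitt's inequality]\label{pitt}
Let $1<p<\infty$ and $\beta=p\alpha/2-(m-1)n$. The inequality
\begin{equation}\label{eq-pitt}
\int_{\real^n}|x|^{-\beta}|f(x,\ldots,x)|^p\,dx
\le C_{\beta,p}\ \Lambda_p(f;\alpha_1,\ldots,\alpha_m)
\end{equation}
holds on $\cS(\real^{mn})$ if and only if $\beta>0$ and $\alpha_k<2n/p$ for
all $k$. The sharp constant is
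$$C_{\beta,p}=\kappa^p\bigg[\frac1{|S^{n-1}|}\int_{S^{mn-1}}
\Big(\int_{\real^n}|x|^{-\beta/p-n/p'}\prod_{k=1}^m|x-\omega_k|^{-\lambda_k}\,dx
\Big)^{p'}d\omega\bigg]^{p-1},$$
where $\omega=(\omega_1,\ldots,\omega_m)$, and it is not attained.
\end{thm}

\begin{thm}[Hardy-Littlewood-Sobolev inequality]\label{hls}
Let $1<p<1+1/m$, $q=p'/m$ and $\alpha_k=4n/p-2n$ for all $k$.
For $f\in\cS(\real^{mn})$
\begin{gather}
\bigg[\int_{\real^n}|f(x,\ldots,x)|^q\,dx\bigg]^{p/q}
\le F_p\ \Lambda_p(f;\alpha_1,\ldots,\alpha_m)\ ,\label{eq-hls}\\
F_p=\kappa^p\,|S^n|^{-p/q'}\bigg[\int_{(S^n)^m}\Big(\int_{S^n}
\prod_{k=1}^m|\xi-\eta_k|^{-2n/p'}\,d\xi\Big)^{p'}d\eta\bigg]^{p-1}.\notag
\end{gather}
The constant $F_p$ is sharp. The extremals are exactly the potentials
\eqref{pot} of
$$H(y)=c\,\bigg[\int_{\real^n}\prod_{k=1}^m|x-y_k|^{-2n/p'}\,
\big(a^2+|x-x_0|^2\big)^{-n/q'}dx\bigg]^{p'-1}$$
with $c\ne0$, $a>0$ and $x_0\in\real^n$.
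\end{thm}

The restriction $p<1+1/m$ says that $p<q$, and it is necessary
(see Theorem~\ref{sw}). One case of Theorem~\ref{hls} with non-integer $p'$ is
the sharp form of $\|f(x,x)\|_{5/3}\le C\|\Delta_1\Delta_2f\|_{10/7}$ on
$\real^5\times\real^5$.

To state the rearrangement inequality behind Theorem~\ref{hls}, let
$K_0,\ldots,K_m$ and $w_{ij}$, $0\le i<j\le m$, be non-increasing functions
from $(0,\infty)$ to $[0,\infty)$. With $y_0=0$ and $0\le g\in L^s(\real^n)$
define
\begin{equation}\label{J}
J(g)=\int_{\real^{mn}}\bigg[\int_{\real^n}g(x)\prod_{k=0}^mK_k(|x-y_k|)\,dx\bigg]^r
\prod_{i<j}w_{ij}(|y_i-y_j|)\,dy_1\cdots dy_m\ .
\end{equation}
Let $g^*$ be the radial decreasing rearrangement of $g$.

\begin{thm}[rearrangement]\label{rearr}
Let $r>1$.

{\rm(i)} The inequality $J(g)\le J(g^*)$ holds for all $g$ and all such
kernels and weights if and only if
\begin{equation}\label{exps}
r\ \text{ is an integer}\qquad\text{or}\qquad r\ge m\ .
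\end{equation}

{\rm(ii)} Assume \eqref{exps}. Suppose that all kernels and weights are
strictly positive, that $K_1,\ldots,K_m$ are strictly decreasing, and that
$J(g)=J(g^*)<\infty$. If $K_0$ is strictly decreasing, then $g=g^*$. If $K_0$
and all $w_{0j}$ are constant, then $g$ is a translate of $g^*$.
\end{thm}

\begin{rems}
(1)~For $p=2$, Theorem~\ref{pitt} is Theorem~1 of \cite{B-MRL}, where the
constant is evaluated in gamma functions. Sharp $L^2$ traces on
submanifolds of the diagonal are given in \cite{B-Funct}. For $m=1$,
Theorems~\ref{pitt} and \ref{hls} are due to Herbst \cite{Herbst} and Lieb
\cite{Lieb}, respectively.
(2)~The closest earlier work for $p\ne2$ is \cite{B-Hardy}. Theorem~5 there
gives the unweighted $L^p\to L^q$ bound for $p<q$, with a non-optimal constant,
by integrating one variable at a time. That iteration is used in
Theorem~\ref{sw} below. Beckner also points out there that the
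Brascamp-Lieb-Luttinger theorem \cite{BLL} applies when $p'$ is an integer.
These isolated exponents are therefore accessible to known methods, and the
point of Theorems~\ref{hls} and \ref{rearr} is to treat real exponents.
(3)~The constant in Theorem~\ref{pitt} comes from the classical test with a
homogeneous function, as in the Stein-Weiss lemma (\cite{SW}, \cite{B-PAMS}).
(4)~The conformally invariant forms of \cite{B-PUP}, and weighted versions such
as \cite{WGZ}, act on products $\prod f_k(x_k)$. Here $H$ is an arbitrary
function on $\real^{mn}$.
(5)~Theorem~\ref{rearr} is proved by polarization, following Baernstein and
Taylor \cite{BT}. The expansion of polarized multiple integrals over graphs is
taken from \cite{BS}, \cite{Morpurgo} and \cite{BH}, and it parallels the
Fortuin-Kasteleyn representation \cite{FK}. The Lemma that handles real powers
adapts the induction of FitzGerald and Horn \cite{FH} for entrywise powers of
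positive matrices. A related result for finite lattices is due to Baslingker and
Dan \cite{BD}.
(6)~The proof of Theorem~\ref{hls} plays rearrangement against rotations of the
sphere, as in \cite{Lieb} and \cite{CL}, and uses Hersch's center of mass
normalization \cite{Hersch}, as in \cite{FL}.
\end{rems}

It is convenient to settle first the question of boundedness, with a power
weight in every variable. For arbitrary real $\lambda_k$, $a_k$ and $b$ consider
$$(TH)(x)=\int_{\real^{mn}}K(x,y)H(y)\,dy\ ,\qquad
K(x,y)=|x|^{-b}\prod_{k=1}^m|x-y_k|^{-\lambda_k}|y_k|^{-a_k}\ .$$
The norm $\|T\|$ of $T:L^p(\real^{mn})\to L^q(\real^n)$ equals that of the
adjoint $T^*:L^s(\real^n)\to L^r(\real^{mn})$.

\begin{thm}[Stein-Weiss trace]\label{sw}
Put $\delta_k=\lambda_k-n/r$. The operator $T$ is bounded if and only if
\begin{itemize}
\item[(a)] $p\le q$ and $b+\sum(\delta_k+a_k)=n/q$;
\item[(b)] $-\delta_k<a_k<n/r$ for every $k$;
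\item[(c)] $\sum\max(\delta_k,0)\le n/q$, with strict inequality if $p=q$ or
if some $\delta_k=0$.
\end{itemize}
If these conditions hold and $p=q$, the norm is not attained and
\begin{equation}\label{norm}
\|T\|^r=\frac1{|S^{n-1}|}\int_{S^{mn-1}}\Psi(\omega)^r\,d\omega\ ,\qquad
\Psi=T^*\big(|x|^{-n/r}\big)\ .
\end{equation}
\end{thm}

\begin{proof}
{\em Sufficiency.} The Stein-Weiss theorem \cite{SW} states that the kernel
$|y|^{-A}|x-y|^{-\mu}|x|^{-B}$ maps $L^u(\real^n,dx)$ to $L^v(\real^n,dy)$ if
\begin{equation}\label{SW}
\begin{gathered}
1<u\le v<\infty\ ,\quad 0<\mu<n\ ,\quad A<n/v\ ,\quad B<n/u'\ ,\\
A+B\ge0\ ,\quad \mu+A+B=n/u'+n/v\ .
\end{gathered}
\end{equation}
Choose numbers $\theta_k$ with sum $n/q$, taking $\theta_k>\max(\delta_k,0)$
if the inequality in (c) is strict and $\theta_k=\max(\delta_k,0)$ otherwise.
Define $s_k$ by $n/s_k=n-\theta_1-\cdots-\theta_k$, so that
$1=s_0\le s_1\le\cdots\le s_m=s\le r$. The numbers
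$b_k=\theta_k-\delta_k-a_k$ have sum $b$. Hence $K(x,y)=\prod N_k(x,y_k)$ with
$N_k(x,z)=|z|^{-a_k}|x-z|^{-\lambda_k}|x|^{-b_k}$. It is enough to show that
for $G\ge0$
\begin{equation}\label{step}
\bigg[\int_{\real^n}\|N_k(\cdot,z)G\|_{s_{k-1}}^r\,dz\bigg]^{1/r}
\le C\|G\|_{s_k}\ ,
\end{equation}
since integration in $y_1,\ldots,y_m$ successively then gives
$\|T^*g\|_r\le C\|g\|_s$.

If $\theta_k=0$, then $\delta_k<0$ by (c), and by (b) the norm
$\|N_k(x,\cdot)\|_r$ is a finite constant independent of $x\neq0$. So
\eqref{step} follows from Minkowski's inequality. If $\theta_k>0$, put
$t=s_{k-1}$ and apply the Stein-Weiss theorem to $G^t$ with
$$u=s_k/t\ ,\quad v=r/t\ ,\quad \mu=t\lambda_k\ ,\quad A=ta_k\ ,\quad B=tb_k\ .$$
Here $n/u'=t\theta_k$ and $A+B=t(\theta_k-\delta_k)\ge0$, which gives the
identity in \eqref{SW}. Condition (b) gives $\mu>0$, $A<n/v$ and $B<n/u'$.
Finally $\lambda_k\le n/r+\theta_k\le n/s_k+\theta_k=n/t$, where the first
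inequality is strict if $p=q$ and the second is strict if $p<q$. So $\mu<n$.

{\em Necessity.} Dilation forces the identity in (a). Fix a unit vector $\nu$
and let $g_\rho$ be the indicator of the ball $B(\nu,\rho)$. Apply $T^*$ to the
sum of the $L^s$-normalized dilates of $g_{1/2}$ by $4^i$, $1\le i\le N$, and
keep only the $i$-th term on the shell $4^i<|y|<4^{i+1}$. This gives
$N^{1/r}\le CN^{1/s}$, so $p\le q$. When all $y_k$ lie outside $B(\nu,3/4)$,
$$T^*g_{1/2}(y)\ge c\prod|y_k|^{-a_k}(1+|y_k|)^{-\lambda_k}\ ,$$
which gives (b), and in particular $\lambda_k>0$. When
$2\rho<|y_k-\nu|<1/2$ for all $k$, we have
$T^*g_\rho(y)\ge c\rho^n\prod|y_k-\nu|^{-\lambda_k}$. If exactly $d$ of the
$\delta_k$ vanish, it follows that for small $\rho$
$$\|T^*g_\rho\|_r/\|g_\rho\|_s\ge
c\,\rho^{\,n/q-\sum\max(\delta_k,0)}\,|\ln\rho|^{d/r}\ .$$
This proves (c), except for strictness when $p=q$. Suppose then that
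$I=\{k:\delta_k>0\}$ satisfies $\sum_I\delta_k=n/p$. If $I=\{k\}$, then
$\lambda_k=n$ and $T^*g_{1/2}$ is infinite on an open set. If $|I|\ge2$,
consider those $y\in B(\nu,1/4)^m$ for which $\{y_k:k\in I\}$ has diameter in
$(\rho,2\rho]$. They form a set of measure at least $c\rho^{n(|I|-1)}$ on which
$T^*g_{1/2}\ge c\rho^{\,n-\sum_I\lambda_k}=c\rho^{-n(|I|-1)/r}$. Summing over
small dyadic $\rho$ shows that $T^*g_{1/2}\notin L^r$.

{\em The norm for $p=q$.} Now $s=r$. Let $M$ be the right-hand side of
\eqref{norm} and put $h=|x|^{-n/r}$. By (a), $K$ is homogeneous of degree
$-mn/r-n/p$, and $\Psi$ is homogeneous of degree $-mn/r$. The same holds for
$\Psi_L(y)$, defined by restricting the integral for $\Psi(y)$ to
$|y|/L<|x|<L|y|$. The function $g=h\one_{\{1<|x|<N\}}$ satisfies
$\|g\|_r^r=|S^{n-1}|\ln N$, and $T^*g\ge\Psi_L$ for $L<|y|<N/L$. Thus
$$\|T^*g\|_r^r\ge\ln(N/L^2)\int_{S^{mn-1}}\Psi_L^r\,d\omega\ .$$
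Letting $N\to\infty$ and then $L\to\infty$ gives $M\le\|T\|^r<\infty$.

The function $T(\Psi^{r-1})$ is radial and homogeneous of degree $-n/p$, so it
is a multiple of $h^{r-1}$. Writing $y=\omega/\rho$ gives
\begin{align*}
\int_{S^{n-1}}T(\Psi^{r-1})(\zeta)\,d\zeta
&=\int_{S^{mn-1}}\Psi(\omega)^{r-1}\int_0^\infty\!\!\int_{S^{n-1}}
K(\rho\zeta,\omega)\,\rho^{n/p}\,d\zeta\,\frac{d\rho}\rho\,d\omega\\
&=\int_{S^{mn-1}}\Psi^r\,d\omega\ ,
\end{align*}
so the multiple is $M$. For $g\ge0$, H\"older's inequality gives
$(T^*g)^r\le\Psi^{r-1}\,T^*(g^rh^{1-r})$. Therefore
$$\|T^*g\|_r^r\le\int_{\real^n}g^rh^{1-r}\,T(\Psi^{r-1})\,dx=M\|g\|_r^r\ .$$
Equality forces $g/h$ to be constant, and $h\notin L^r$.
\end{proof}

Two observations connect $T$ with the embedding estimates. First, for $a_k=0$
and $\lambda_k=n-\alpha_k/2$, the best constant in
\begin{equation}\label{general}
\big\|\,|x|^{-b}f(x,\ldots,x)\big\|_{L^q(\real^n)}
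\le C\,\Lambda_p(f;\alpha_1,\ldots,\alpha_m)^{1/p}\ ,\qquad f\in\cS(\real^{mn}),
\end{equation}
is $\kappa\|T\|$, whether finite or not. It is no larger, by \eqref{pot}.
Conversely, given $H\in\cS$, multiply $\widehat H$ by
$\prod(1-\varphi(\xi_k/\ep))$, where $\varphi\in C_c^\infty$ equals $1$ near
the origin. As $\ep\to0$ the resulting functions tend to $H$ in $L^p$, because
$p>1$. Their potentials lie in $\cS$ and converge uniformly to the potential of
$H$, because $\prod|\xi_k|^{-\alpha_k/2}\widehat H$ is integrable. By Fatou's
lemma \eqref{general} gives $\kappa\|TH\|_q\le C\|H\|_p$ on $\cS$. Testing
$T^*g$, $g\ge0$, against non-negative $H\in C_c^\infty$ then gives
$\kappa\|T\|\le C$.

Second, since $K>0$, an extremal $H$ for $T$ has constant phase. If $H\ge0$
and $g=(TH)^{q-1}$, then
\begin{equation}\label{dual}
\|TH\|_q\,\|g\|_s=\int_{\real^{mn}} H\,T^*g\,dy\le\|H\|_p\,\|T^*g\|_r\ .
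\end{equation}
The same relation holds with the roles of $T$ and $T^*$ exchanged. By the case
of equality in H\"older's inequality, the extremals for $T$ are exactly
\begin{equation}\label{corr}
H=c\,(T^*g)^{r-1}\ ,\qquad c\ne0\ ,\quad g\ge0\ \text{ extremal for }T^*\ .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{pitt}]
Apply Theorem~\ref{sw} with $q=p$, $a_k=0$ and $b=\beta/p$. Then
$\delta_k=n/p-\alpha_k/2$, and (a) holds by the definition of $\beta$.
Condition (b) reads $\alpha_k<2n/p$, and given this, (c) reads $\beta>0$. The
sharp constant is $(\kappa\|T\|)^p$, which equals $C_{\beta,p}$ by
\eqref{norm}.
\end{proof}

The proof of Theorem~\ref{rearr} records on which side of a hyperplane each
variable lies, and treats these signs as spins. Let $V$ be a finite set. For a
partition $\pi$ of $V$, let $\chi_\pi$ be the indicator of those
$e\in\{+,-\}^V$ that are constant on every block of $\pi$. Let $\cC(V)$ be the
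set of linear combinations of the $\chi_\pi$ with non-negative coefficients.
This cone is finitely generated, hence closed. It contains the non-negative
constants and the indicators $[e_i=e_j]$. It is also closed under
multiplication, because $\chi_\pi\chi_{\pi'}$ is the indicator belonging to the
finest partition coarser than both $\pi$ and $\pi'$.

\begin{lem}
Let $F\in\cC(V)$ and $a\ge0$. If $a$ is an integer or $a\ge|V|-2$, then
$F^a\in\cC(V)$. (Here $F^0=1$.)
\end{lem}

\begin{proof}
The integer case is clear, and so is the case $|V|=1$. If $V=\{1,2\}$, the cone
consists of the functions $c+d\,[e_1=e_2]$ with $c,d\ge0$, and it is preserved
by every power $a\ge0$. Now let $|V|\ge3$ and $a\ge|V|-2$, and argue by
induction on $|V|$. Write $F=c+\sum c_\pi\chi_\pi$ with $c,c_\pi\ge0$, the sum
being over partitions with fewer than $|V|$ blocks. Put
$F_t=c+t\sum c_\pi\chi_\pi$. Since $a\ge1$,
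\begin{equation}\label{power}
F^a=c^a+a\sum_\pi c_\pi\int_0^1F_t^{\,a-1}\chi_\pi\,dt\ .
\end{equation}
The support of $\chi_\pi$ is a copy of $\{+,-\}^{V'}$, where $V'$ is the set
of blocks of $\pi$. Restriction to this support maps $\cC(V)$ into $\cC(V')$,
and extension by zero maps $\cC(V')$ into $\cC(V)$. Since $a-1\ge|V'|-2$, the
induction hypothesis gives $F_t^{\,a-1}\chi_\pi\in\cC(V)$. So every term in
\eqref{power} lies in the cone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rearr}]
Write $\Phi_g(y)$ for the inner integral in \eqref{J}.

{\em Step 1: polarization.} Assume \eqref{exps}. Let $\Omega$ be an open
half-space with $0\in\overline\Omega$, and let $\sigma$ be the reflection in
its boundary. For $x\in\overline\Omega$ write $x^+=x$ and $x^-=\sigma x$. The
polarization $g^\sigma$ takes the larger of the two values $g(x^\pm)$ at $x^+$
and the smaller at $x^-$. Suppose that $\Phi_{g^\sigma}<\infty$ almost
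everywhere. We show that $J(g)\le J(g^\sigma)$.

On $\Omega$ define the non-negative functions
$$g_0=\min(g,g\circ\sigma)\ ,\qquad g_1=g-g_0\ ,\qquad g_2=g\circ\sigma-g_0\ .$$
Fix distinct $y_1,\ldots,y_m\in\Omega$ with $\Phi_{g^\sigma}(y)<\infty$. Take
$V=\{0,1,\ldots,m,*\}$, so that $|V|-2=m$. For $x\in\Omega$ put
$$A_k(x)=K_k(|\sigma x-y_k|)\ge0\ ,\qquad B_k(x)=K_k(|x-y_k|)-A_k(x)\ge0\ .$$
Then for a sign $\tau$ and spins $e\in\{+,-\}^V$
$$P_x(\tau):=\prod_{k=0}^mK_k(|x^\tau-y_k^{e_k}|)
=\prod_{k=0}^m\big(A_k(x)+B_k(x)\,[e_k=\tau]\big)\ .$$
As functions of $e$, both $P_x(e_0)$ and $P_x(e_*)$ lie in $\cC(V)$. So does
$P_x(+)+P_x(-)$. Indeed, when the product is expanded, each non-empty set of
indices contributes a non-negative multiple of the indicator that the spins in
that set agree. Therefore
\begin{equation}\label{F}
F(e)=\int_\Omega\Big\{g_0(x)\big(P_x(+)+P_x(-)\big)+g_1(x)P_x(e_0)
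+g_2(x)P_x(e_*)\Big\}\,dx
\end{equation}
lies in $\cC(V)$. Its coefficients are finite because
$\int_\Omega(g_0+g_1+g_2)\prod(A_k+B_k)\,dx\le\Phi_{g^\sigma}(y)$. The function
$W(e)=\prod_{i<j}w_{ij}(|y_i^{e_i}-y_j^{e_j}|)$ lies in $\cC(V)$ too, since each
factor has the form $A+B\,[e_i=e_j]$ with $A,B\ge0$. By the Lemma,
$F^rW\in\cC(V)$.

The extra spin $e_*$ switches between $g$ and its polarization: when $e_0=+$,
$$F(e)=\begin{cases}
\Phi_g(y_1^{e_1},\ldots,y_m^{e_m})&\text{if }e_*=-\ ,\\
\Phi_{g^\sigma}(y_1^{e_1},\ldots,y_m^{e_m})&\text{if }e_*=+\ .
\end{cases}$$
For a function $G$ of the spins let $\cL_\pm(G)$ be the sum of $G(e)$ over all
$e$ with $e_0=+$ and $e_*=\pm$, and put $\cL=\cL_+-\cL_-$. Then
$$J(g^\sigma)=\int_{\Omega^m}\cL_+(F^rW)\,dy\ ,\qquad
J(g)=\int_{\Omega^m}\cL_-(F^rW)\,dy\ .$$
If $0$ and $*$ lie in the same block of $\pi$, then $\cL_-(\chi_\pi)=0$. If
they do not, flipping the block of $*$ shows that $\cL(\chi_\pi)=0$. So
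$\cL\ge0$ on $\cC(V)$, and $J(g)\le J(g^\sigma)$.

{\em Step 2: symmetrization.} To prove $J(g)\le J(g^*)$ we may assume, by
monotone convergence, that the kernels and weights are bounded, that the
$w_{0j}$ have bounded support, and that $g\in L^1$. Then $J$ is finite and
continuous on non-negative $L^1$ functions. Every such function has a sequence
of iterated polarizations, with $0\in\overline\Omega$, that converges in $L^1$
to $g^*$ (\cite{BrS}, \cite{VS}). Step~1 gives the inequality.

{\em Step 3: equality.} Under the hypotheses of (ii), Step~2 gives
$J(g^\sigma)\le J(g^*)<\infty$, so Step~1 applies and $J(g)=J(g^\sigma)$. Thus
$\cL(F^rW)=0$ for almost every $y\in\Omega^m$. Fix such a $y$ and use
\eqref{power} with $a=r$ and the coefficients $c_\pi$ obtained by expanding
\eqref{F}. Under either alternative in \eqref{exps} all of its terms lie in the
cone. Hence
\begin{equation}\label{vanish}
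c_\pi\int_0^1\cL\big(F_t^{\,r-1}\chi_\pi W\big)\,dt=0\qquad
\text{for every }\pi\text{ in the sum}.
\end{equation}
Let $e'$ be the configuration with all spins $+$, and let $e''$ differ from it
only at $*$. Suppose $g_2\ne0$. Since $B_1,\ldots,B_m>0$,
$$F(e')-F(e'')=\int_\Omega g_2\Big[\prod_{k=0}^m(A_k+B_k)-\prod_{k=0}^mA_k\Big]dx>0\ .$$
For the partition with the two blocks $\{0,\ldots,m\}$ and $\{*\}$, the
integrand in \eqref{vanish} is
$W(e')\big[F_t(e')^{r-1}-F_t(e'')^{r-1}\big]>0$, and
$c_\pi\ge\int g_1A_0B_1\cdots B_m$. So $g_1=0$. For the partition with one
block, the integrand is $W(e')F_t(e')^{r-1}>0$, and
$c_\pi\ge\int g_2B_0\cdots B_m$. This contradicts \eqref{vanish} if $B_0>0$.
We conclude that always $g_1=0$ or $g_2=0$, and that $g_2=0$ if $K_0$ is
strictly decreasing and $0\in\Omega$.

Let $U=g*\Gamma$ for a centered radial Gaussian $\Gamma$. For any half-space
$\Omega$ and $z\in\Omega$,
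\begin{equation}\label{gauss}
U(z)-U(\sigma z)=\int_\Omega(g_1-g_2)(x)\big[\Gamma(x-z)-\Gamma(x-\sigma z)\big]dx\ ,
\end{equation}
and the bracket is positive. If $K_0$ is strictly decreasing, put $x_0=0$.
If $K_0$ and the $w_{0j}$ are constant, let $x_0$ be a maximum point of $U$. In
that case $J$ is translation invariant, so $g_1=0$ or $g_2=0$ for every
half-space, and \eqref{gauss} with $z=x_0$ excludes $g_1=0\ne g_2$ when
$x_0\in\Omega$. In both cases $g_2=0$ for all half-spaces containing $x_0$.
By \eqref{gauss}, applied to the hyperplane bisecting $z$ and $z'$, every
Gaussian average satisfies $U(z)\ge U(z')$ whenever $|z-x_0|<|z'-x_0|$. Letting
$\Gamma$ concentrate shows that $g$ is radial and non-increasing about $x_0$.
This proves (ii).

{\em Step 4: the remaining exponents.} Let $r<m$ be a non-integer, and let
$\ell\le m$ be the integer with $\ell-1<r<\ell$. Put $L=2\ell+1$. Take
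$K_k=1+\ep\one_{(0,1)}$ for $1\le k\le\ell$ and $w_{0j}=\one_{(0,L+1)}$ for
all $j$, and let all other kernels and weights equal $1$. For $|z|\le1$ set
$$u_z=\one_{B(0,L)}+\one_{B(z,1)}\ ,\qquad M=\int u_z\,dx\ ,$$
so that $u_z^*=u_0$. We show that $J(u_z)>J(u_0)$ for $|z|=1$ and small
$\ep>0$. We have
$$\Phi_{u_z}(y)=M+\sum_{\emptyset\ne S\subset\{1,\ldots,\ell\}}\ep^{|S|}
\int u_z(x)\prod_{k\in S}\big[\,|x-y_k|<1\,\big]\,dx\ .$$
By the binomial series, $J(u_z)$ is, up to $O(\ep^{2\ell+1})$, a finite sum of
terms
$$\binom rN M^{r-N}\ep^{E}\int_{B(0,L+1)^m}\int_{\real^{Nn}}
\prod_{i=1}^N\Big(u_z(x_i)\prod_{k\in S_i}\big[\,|x_i-y_k|<1\,\big]\Big)dx\,dy$$
with non-empty $S_i$. Here $E=\sum|S_i|\le2\ell$ is the number of edges of the
graph that joins $x_i$ to $y_k$ when $k\in S_i$. Split each $u_z(x_i)$ into its
two summands, so that $x_i$ is assigned to the large or to the small ball. The
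integral then factors over the connected components of the graph.

A component with no vertex assigned to the small ball does not depend on $z$.
In any other component, drop the constraints $|x_i|<L$ together with the
constraints $|y_k|<L+1$, which they imply. By translation, the resulting integral
does not depend on $z$ either. The small ball is at distance $2\ell-|z|$ from
the complement of the large one. So dropping the constraints has no effect
unless two $x$-vertices of the component are at graph distance greater than
$2\ell-|z|$. Such distances are even and at most $2\ell$. For $z=0$ there is
therefore no effect. For $|z|=1$ the graph must contain a path with $2\ell$
edges joining two $x$-vertices. It then has no other edges, so $E=2\ell$ and
$N=\ell+1$. If one end of this path is assigned to the small ball and its other
$x$-vertices to the large ball, the constraints do remove a set of positive
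measure. Hence for $|z|=1$
$$J(u_z)-J(u_0)=-D\binom r{\ell+1}\ep^{2\ell}+O(\ep^{2\ell+1})\ ,\qquad D>0\ .$$
The product $r(r-1)\cdots(r-\ell)$ has exactly one negative factor, so this
difference is positive for small $\ep$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hls}]
Here $a_k=b=0$, $\lambda_k=2n/r$ and $r=mq>m+1$. The operator $T$ is bounded by
Theorem~\ref{sw}, and Theorem~\ref{rearr} applies to $J(g)=\|T^*g\|_r^r$.

Let $\phi(x)=2/(1+|x|^2)$. If stereographic projection takes $\xi,\eta\in S^n$
to $x,y\in\real^n$, then $d\xi=\phi(x)^ndx$ and
$|\xi-\eta|^2=\phi(x)\phi(y)|x-y|^2$. Put $h=\phi^{n/s}$ and write
$g(x)=h(x)G(\xi)$, so that $\|g\|_s=\|G\|_s$. Because $\sum\lambda_k=2n/q$ and
$r\lambda_k=2n$, all powers of $\phi$ cancel and
\begin{equation}\label{sphere}
J(g)=\int_{(S^n)^m}\bigg[\int_{S^n}G(\xi)\prod_{k=1}^m|\xi-\eta_k|^{-\lambda_k}
\,d\xi\bigg]^rd\eta\ .
\end{equation}
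So $J$ is invariant under $O(n+1)$. It is also invariant under translations and
$L^s$-isometric dilations of $g$. Hence it is invariant under all conformal
maps $\tau$ of $S^n$, acting by
$G\mapsto G_\tau=|\mathrm{Jac}\,\tau|^{1/s}\,G\circ\tau$.

{\em Suppose that $g\ne0$, and that $J(\tilde g)=J(\tilde g^*)<\infty$ for every
$\tilde g$ obtained from $g$ by rotating $G$. Then $G$ is a conformal image of
a constant.} To see this, let $\Sigma\subset S^n$ be any $(n-1)$-sphere and
$\tau$ the conformal reflection in $\Sigma$. Rotate a point of $\Sigma$ to the
pole of the projection. Then $\tau$ becomes reflection in a hyperplane of
$\real^n$, and by Theorem~\ref{rearr}(ii) the function $\tilde g$ is radial
and non-increasing about some point. So $G-G_\tau$ does not change sign on either
side of $\Sigma$. As this holds for all $\Sigma$, the same property holds for every
conformal image of $G$. By Hersch's lemma (\cite{Hersch}; see \cite{FL} for all
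dimensions), a non-zero integrable density on $S^n$ can be moved by a conformal map so
that its center of mass is the origin. So we may assume that
$\int\xi\,G^s\,d\xi=0$. For the reflection $\tau$ in a great sphere
$\xi\cdot\nu=0$ this gives
$$0=\int_{\xi\cdot\nu>0}(\xi\cdot\nu)\big[G(\xi)^s-G(\tau\xi)^s\big]\,d\xi\ .$$
The integrand does not change sign, so $G=G\circ\tau$. These reflections
generate $O(n+1)$, and therefore $G$ is constant.

Now maximize $J$ over the set $\{0\le g\le Nh,\ \|g\|_s=1\}$ for large $N$.
This set is preserved by rearrangement and by rotations of $G$. By
Theorem~\ref{rearr} a maximizing sequence can be taken radial and
non-increasing, and by Helly's theorem it has a pointwise convergent
subsequence. Since $h\in L^s$ and $J(h)<\infty$, dominated convergence shows
that the limit is a maximizer. All its rotations are maximizers too, so the
preceding paragraph applies, and the maximum is $J(h)/\|h\|_s^r$. By monotone
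convergence
$$J(g)\le|S^n|^{-r/s}J(h)\,\|g\|_s^r\qquad\text{for all }g\ge0\ .$$
If equality holds, the preceding paragraph applies again. So the non-negative
extremals for $T^*$ are the conformal images of multiples of $h$, namely
$c\,(a^2+|x-x_0|^2)^{-n/s}$. The value $F_p=(\kappa\|T\|)^p$ now follows from
\eqref{sphere} with $G=1$, and the extremals from \eqref{corr}.
\end{proof}

Theorem~\ref{rearr} allows pair interactions between the variables $y_k$. With
these, conformal invariance is possible for unequal orders and on a
two-dimensional region of exponents $(p,q)$.

\begin{thm}[Hardy-Littlewood-Sobolev inequality on $S^n$]\label{pairs}
Let $m\ge2$ and let $r=p'$ satisfy \eqref{exps}. Suppose that $\lambda_k>0$ and
$\gamma_{ij}=\gamma_{ji}\ge0$ satisfy $\sum\lambda_k=2n/q$ and
$r\lambda_k+\sum_{j\ne k}\gamma_{jk}=2n$ for every $k$. For
$0\le G\in L^s(S^n)$ put
$$J_S(G)=\int_{(S^n)^m}\bigg[\int_{S^n}G(\xi)\prod_{k=1}^m|\xi-\eta_k|^{-\lambda_k}
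d\xi\bigg]^r\prod_{1\le i<j\le m}|\eta_i-\eta_j|^{-\gamma_{ij}}\,d\eta\ .$$
If $J_S(1)<\infty$, then
$$J_S(G)\le|S^n|^{-r/s}J_S(1)\,\|G\|_s^r\ ,$$
with equality exactly for the conformal images of constants. For
$\lambda_k=\lambda=2n/(mq)$ and $\gamma_{ij}=\gamma=(2n-r\lambda)/(m-1)$, the
constant $J_S(1)$ is finite whenever $p<q<p'$ and $q\ge p'/m$.
\end{thm}

\begin{proof}
The two identities for the exponents make the powers of $\phi$ cancel as
before. So $J_S(G)$ equals the functional \eqref{J} with
$K_k(t)=t^{-\lambda_k}$, $w_{ij}(t)=t^{-\gamma_{ij}}$ and $K_0=w_{0j}=1$, and
it is conformally invariant. The proof of Theorem~\ref{hls} used only this
invariance, Theorem~\ref{rearr} and the finiteness of $J(h)=J_S(1)$.

For the last assertion put $\mu_0=(m\lambda-n)/(m-1)$. Then $\mu_0<\lambda$,
since $\lambda<n$. The conditions $q<r$ and $s<r$ give, respectively,
$$\frac{m\gamma}2=\frac{n(m-r/q)}{m-1}<n\ ,\qquad
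\frac{m\gamma}2+r\mu_0=\frac{n(m-r/s)}{m-1}<n\ .$$
So there is a $\mu$ with $\max(\mu_0,0)<\mu<\lambda$ and
$d:=m\gamma/2+r\mu<n$. Let $Z_k=\prod_{j\ne k}|\eta_j-\eta_k|^{-1}$. If
$\eta_k$ is the point nearest to $\xi$, then
$|\xi-\eta_j|\ge\max(|\xi-\eta_k|,\frac12|\eta_j-\eta_k|)$ and
$$\prod_j|\xi-\eta_j|^{-\lambda}\le C\,Z_k^\mu\,|\xi-\eta_k|^{-m\lambda+(m-1)\mu}\ .$$
The last factor is integrable in $\xi$. The pair weight equals
$\prod Z_k^{\gamma/2}$, so the integrand of $J_S(1)$ is at most
$C\sum Z_k^{\,d}$. This is integrable because $d<n$.
\end{proof}

Without conformal invariance, extremals still exist on the whole scale of
inequalities that joins Pitt's inequality to the Hardy-Littlewood-Sobolev
inequality, apart from the endpoint $q=p$. For $m=1$ this is due to Lieb
\cite{Lieb}, whose use of the Brezis-Lieb lemma is followed here.

\begin{thm}[extremal functions]\label{exist}
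Let $1<p<q<\infty$, $0<\alpha_k<2n/p$ and $b=\alpha/2-mn/p+n/q\ge0$. Then
\eqref{general} holds and its best constant is attained. If $p'$ is an integer
or $p'\ge m$, every extremal is the potential of
$$H(y)=c\,\bigg[\int_{\real^n}\prod_{k=1}^m|x-y_k|^{-\lambda_k}\,|x|^{-b}g(x)\,dx
\bigg]^{p'-1},$$
where $g\ge0$ is radial and non-increasing about a point, which is the origin if $b>0$.
\end{thm}

\begin{proof}
Boundedness follows from Theorem~\ref{sw}, since $\delta_k>0$ and
$\sum\delta_k=n/q-b$. The form of the extremals follows from \eqref{corr} and
Theorem~\ref{rearr} with $K_0(t)=t^{-b}$. It remains to prove existence.

Let $g\ge0$ and $\|g\|_s=1$. Since $s<r$, the proof of \eqref{step} allows the
choice $\theta_k=\delta_k$, $b_k=0$ for $k<m$. Put $t=s_{m-1}$, so that
$n/t-n/s=\delta_m+b>0$, and put $G=(|x|^{-b}g)^t$. The first $m-1$ steps give
$$\|T^*g\|_r^t\le C\,\big\|\,|x|^{-\mu}*G\big\|_{r/t}\ ,\qquad
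\mu=\mu_0+tn/r\ ,\quad\mu_0=t\delta_m\ .$$
Fix $r_1\in(s,r)$ and let $\mu_1=\mu_0+tn/r_1$. By \eqref{SW} with $u=s/t$,
$v=r_1/t$, $A=0$ and $B=tb$, we have $\|\,|x|^{-\mu_1}*G\|_{r_1/t}\le C$.
Let $\cM=\sup_{z,\rho}\rho^{-\mu_0}\int_{B(z,\rho)}G$. Splitting the
convolution at radius $\rho$, as in Hedberg's argument \cite{Hedberg}, gives
$$|x|^{-\mu}*G\le\rho^{\mu_1-\mu}\,\big(|x|^{-\mu_1}*G\big)+C\rho^{\mu_0-\mu}\cM\ .$$
The best $\rho$ bounds this by
$C\cM^{1-r_1/r}(|x|^{-\mu_1}*G)^{r_1/r}$. Hence
\begin{equation}\label{refined}
\|T^*g\|_r^t\le C\,\cM^{1-r_1/r}\ .
\end{equation}

Next, $T$ takes weakly convergent sequences to sequences convergent in
$L^1_{\rm loc}$. For the operator $T_N$ with kernel
$\min(K,N)\one_{\{|x|+|y|<N\}}$ this follows from dominated convergence. For a
ball $Q$, the remainder $T-T_N$ maps $L^p$ to $L^1(Q)$ with norm at most
$\|(T^*-T_N^*)\one_Q\|_r$, which tends to zero as $N\to\infty$. The same
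argument applies to $T^*$.

Take $H_j\ge0$ with $\|H_j\|_p=1$ and $\|TH_j\|_q\to\|T\|$, and let $g_j$ be
$(TH_j)^{q-1}$ normalized in $L^s$. By \eqref{dual},
$\|T^*g_j\|_r\to\|T\|$. By \eqref{refined}, after dilating $H_j$ there are
points $z_j$ with
$$\int_{B(z_j,1)}|x|^{-tb}g_j^t\,dx\ge c>0\ .$$
If $b=0$, translate so that $z_j=0$. If $b>0$, H\"older's inequality shows
that the $z_j$ are bounded. Along a subsequence $H_j$ converges weakly, so
along a further subsequence $g_j$ converges almost everywhere to some $g$. Then
$g_j^t\to g^t$ weakly in $L^{s/t}$. Since $\delta_m>0$, the weight $|x|^{-tb}$
lies locally in the dual space, and so $g\ne0$. Also $g_j\to g$ weakly in $L^s$,
so we may assume that $T^*g_j\to T^*g$ almost everywhere.

Put $\theta=\|g\|_s^s\in(0,1]$. The Brezis-Lieb lemma \cite{BL} gives
$\|g_j-g\|_s^s\to1-\theta$ and
$$\|T\|^r=\|T^*g\|_r^r+\lim\|T^*(g_j-g)\|_r^r
\le\|T\|^r\big[\theta^{r/s}+(1-\theta)^{r/s}\big]\ .$$
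Since $r>s$, this forces $\theta=1$, and $g$ is an extremal for $T^*$.
\end{proof}

\begin{rem}
Two questions are left open. The constant in Theorem~\ref{exist} is not
evaluated for general $p$ and $q$. The symmetry of its extremals is not proved
when $p'$ is a non-integer below $m$, which for $m=2$ means $p>2$. The example
in Step~4 does not use Riesz kernels, so it does not decide the second question.
It shows that for these exponents monotonicity of the kernels and weights is not
enough for rearrangement. Neither limitation affects Theorems~\ref{pitt} and
\ref{hls}.
\end{rem}

\end{document}
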